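\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\M}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\begin{document}
\title{Determinants and zeros in character tables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  A.~R.~Miller proved that, in a finite nilpotent group, every nonlinear
  irreducible character vanishes on more than half of the elements, and every
  class of above-average size is a zero of more than half of the nonlinear
  irreducible characters. His proof depends on work of Cassels and Loxton on
  sums of roots of unity. We give a short proof in which this work is replaced
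  by a comparison of two determinants.
\end{abstract}
\subjclass{20C15}\keywords{Zeros, characters, nilpotent groups, determinants}
\maketitle

\section{Introduction}
Call a complex number \emph{short} if it is zero or a root of unity. Given a
finite group $G$, with set of conjugacy classes $\Cl(G)$, put
\begin{align*}
  \theta(G)&=\min_{\chi\in\Irr(G)}
    \frac{|\{g\in G:\chi(g)\text{ is short}\}|}{|G|},\\
  \theta'(G)&=\min_{|g^G|\geq |G|/|\Cl(G)|}
    \frac{|\{\chi\in\Irr(G):\chi(g)\text{ is short}\}|}{|\Irr(G)|}.
\end{align*}
The bounds $\theta(G)>1/3$ and $\theta'(G)>1/3$ are due to J.~G.~Thompson and
P.~X.~Gallagher, respectively; see \cite[Problem~3.15]{Isaacs} and
\cite{Miller}. A.~R.~Miller \cite{Miller} conjectured that both quantities are
at least $1/2$. This fails in general, as shown by Miller \cite{MillerShort}
for $\theta'$ and by G.~Navarro and B.~Sambale \cite{NavarroSambale} for
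$\theta$. For nilpotent groups, however, Miller proved the conjecture in a
strong form that counts only zeros, and this result is our subject. (His
separate verifications for simple groups are not considered here.)

Like Thompson and Gallagher, Miller averages the orthogonality relations over a
Galois group. The difficulty is to show that, for a nonlinear irreducible
character $\chi$ of a $p$-group, the conjugates of $|\chi(g)|^2$ have mean at
least $2$ whenever $\chi(g)\neq0$. Miller does this by a case analysis on the
conductor of $\chi(g)$ and on the least number of roots of unity with sum
$\chi(g)$, using results of J.~W.~S.~Cassels \cite{Cassels} and J.~H.~Loxton
\cite{Loxton}. For the rows of the character table the estimate can be avoided:
A.~Moret\'o and Navarro \cite[Theorem~B]{MoretoNavarro} showed by group theory
that a nonlinear irreducible character of a group of order $p^n$ has at least
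$p^n-p^{n-1}+p^2-p$ zeros. For the columns, and for the estimate itself, we know
of no earlier proof other than Miller's.

We obtain the estimate from one observation. If $A$ is a matrix of order a power
of $p$, with size divisible by $p$ and nonzero trace, and $\epsilon\neq1$ is a
$p$-th root of unity, then $A$ and $\epsilon A$ have equal determinants and
unequal traces, so \emph{their spectra differ in at least two places}.
Parseval's identity turns this ``two'' into the required bound. There are no
cases, and no arithmetic of cyclotomic fields is needed. From group theory we
use only the orthogonality relations, the fact that irreducible degrees divide
the group order, and the factorization of a nilpotent group and its irreducible
characters over the Sylow subgroups.

Two of the ingredients have appeared in other settings. The formula obtained
by summing \eqref{Parseval} over $\epsilon$ is a version of Cassels's
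expression for the mean square as a sum of squared differences
\cite[\S3]{Cassels}, and \eqref{four} is the elementary reason that nonzero
vectors of a Barnes lattice have squared length at least $4$,
cf.\ \cite{BFGM}. Neither result is assumed. Our contribution is to link them
through the determinant. The deduction of the theorems from the estimate follows
\cite{Miller}, and is given in full.

\section{Nilpotent groups}
The following three statements are Theorems~1 and~2 and Corollary~3 of
\cite{Miller}.

\begin{theorem}\label{Row}
  A nonlinear irreducible character of a finite nilpotent group $G$ has more
  than $|G|/2$ zeros in $G$.
\end{theorem}

\begin{theorem}\label{Column}
  Suppose that $g$ is an element of a finite nilpotent group $G$ and that
  $|g^G|\geq|G|/|\Cl(G)|$. Then at least half of the nonlinear irreducible
  characters of $G$ vanish at $g$, and more than half do so if
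  $|g^G|>|G|/|\Cl(G)|$.
\end{theorem}

\begin{corollary}\label{Half}
  Every finite nilpotent group $G$ has $\theta(G)>1/2$ and $\theta'(G)>1/2$.
\end{corollary}

We also prove the finer results behind them, Theorem~\ref{Mean} and
Proposition~\ref{Support}, which are Theorem~8 and Proposition~9 of
\cite{Miller}.

For a character $\chi$ of a finite group $G$, write $\omega(\chi)$ for the
number of distinct prime factors of $\chi(1)$, and for $g\in G$ set
\[
  \M(\chi,g)=\frac{1}{\varphi(|G|)}\sum_{k\in(\Z/|G|\Z)^\times}|\chi(g^k)|^2,
\]
where $\varphi$ is Euler's function. This is the mean of $|\chi|^2$ over the
generators of $\langle g\rangle$, a classical average
\cite[Lemma~3.14]{Isaacs}. The automorphism that raises $|G|$-th roots of unity
to the $k$-th power sends $\chi(g)$ to $\chi(g^k)$, so $\M(\chi,g)$ equals the
Galois mean $\M(\chi(g))$ of \cite{Miller}. Note that $\M(\chi,g)=1$ when $\chi$
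is linear.

\begin{lemma}\label{Key}
  Suppose that $G$ is a finite $p$-group, $\chi\in\Irr(G)$ is nonlinear, and
  $\chi(g)\neq0$. Then $\M(\chi,g)\geq2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Key}]
  Put $N=|G|$, let $A$ be the matrix of $g$ in a representation affording
  $\chi$, and let $\epsilon\neq1$ be a $p$-th root of unity. The eigenvalues of
  $A$ and of $\epsilon A$ are $N$-th roots of unity. Since $p$ divides $\chi(1)$
  and $\chi(g)\neq0$,
  \[
    \det(\epsilon A)=\det A\quad\text{and}\quad\tr(\epsilon A)\neq\tr A.
  \]
  List the eigenvalues of the two matrices with multiplicity, and cancel common
  entries in pairs. Two disjoint lists of the same length $r$ remain. The traces
  exclude $r=0$, and the determinants exclude $r=1$. So if $c_\xi$ denotes the
  multiplicity of $\xi$ as an eigenvalue of $A$ minus its multiplicity as an
  eigenvalue of $\epsilon A$, then
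  \begin{equation}\label{four}
    \sum_{\xi^N=1}c_\xi^2\geq\sum_{\xi^N=1}|c_\xi|=2r\geq4.
  \end{equation}
  Now
  $\sum_\xi c_\xi\xi^k=\tr(A^k)-\tr((\epsilon A)^k)=(1-\epsilon^k)\chi(g^k)$,
  so Parseval's identity on $\Z/N\Z$ gives
  \begin{equation}\label{Parseval}
    \sum_{k\bmod N}|1-\epsilon^k|^2\,|\chi(g^k)|^2
    =N\sum_{\xi^N=1}c_\xi^2\geq4N.
  \end{equation}
  Add these inequalities over the $p-1$ choices of $\epsilon$. The weights
  $|1-\epsilon^k|^2=2-\epsilon^k-\epsilon^{-k}$ add up to $0$ if $p\mid k$ and
  to $2p$ otherwise. Therefore
  \[
    2p\,\varphi(N)\,\M(\chi,g)\geq4N(p-1)=4p\,\varphi(N).\qedhere
  \]
\end{proof}

\begin{theorem}\label{Mean}
  Suppose that $G$ is finite and nilpotent, $\chi\in\Irr(G)$, and
  $\chi(g)\neq0$. Then $\M(\chi,g)\geq2^{\omega(\chi)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Mean}]
  Write $G=P_1\times\dots\times P_n$ as the product of its Sylow subgroups, and
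  accordingly $g=(g_1,\dots,g_n)$ and $\chi=\chi_1\times\dots\times\chi_n$ with
  $\chi_i\in\Irr(P_i)$. In $\chi(g^k)=\prod_i\chi_i(g_i^k)$, the $i$-th factor
  depends only on $k$ modulo $|P_i|$. By the Chinese remainder theorem,
  \[
    \M(\chi,g)=\M(\chi_1,g_1)\cdots\M(\chi_n,g_n).
  \]
  No $\chi_i(g_i)$ is zero. Exactly $\omega(\chi)$ of the $\chi_i$ are
  nonlinear, and each of these contributes at least $2$ by Lemma~\ref{Key}. The
  others contribute $1$.
\end{proof}

\begin{proposition}\label{Support}
  If $G$ is finite and nilpotent and $\chi\in\Irr(G)$, then
  \[
    |\{g\in G:\chi(g)\neq0\}|\leq1+\frac{|G|-\chi(1)^2}{2^{\omega(\chi)}}.
  \]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{Support}]
  Let $s$ be the number on the left. For $k$ prime to $|G|$, the map
  $g\mapsto g^k$ permutes $G$, so $\sum_g|\chi(g^k)|^2=|G|$. Averaging over $k$
  and applying Theorem~\ref{Mean} to the elements $g\neq1$, we get
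  \[
    |G|=\sum_{g\in G}\M(\chi,g)\geq\chi(1)^2+2^{\omega(\chi)}(s-1).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Row}]
  For nonlinear $\chi$, the bound in Proposition~\ref{Support} is at most
  $1+(|G|-4)/2<|G|/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Column}]
  Suppose that $G$ has $l$ linear characters, and that $z$ of its nonlinear
  irreducible characters vanish at $g$ while $t$ do not. For $k$ prime to $|G|$,
  the elements $g^k$ and $g$ have the same centralizer, so
  $\sum_\chi|\chi(g^k)|^2=|C_G(g)|$. Averaging over $k$ and applying
  Theorem~\ref{Mean}, we get
  \[
    l+2t\leq\sum_{\chi\in\Irr(G)}\M(\chi,g)=\frac{|G|}{|g^G|}
    \leq|\Cl(G)|=l+t+z.
  \]
  Thus $z\geq t$, and $z>t$ if $|g^G|>|G|/|\Cl(G)|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Half}]
  There is at least one linear character, and all values of linear characters
  are roots of unity. Combine this with Theorems~\ref{Row} and~\ref{Column}.
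\end{proof}

\begin{remark}
  Although it is not needed above, the same argument recovers Miller's
  auxiliary result \cite[Proposition~5]{Miller} for arbitrary finite groups. Let
  $g$ have order $N=p^n>1$, and suppose that $\chi(g)\neq0$ and $\M(\chi,g)<2$.
  The computation in Lemma~\ref{Key} then forces $r=1$ for some $\epsilon$. If
  $\xi$ is the uncancelled eigenvalue of $A$, the determinants show that the
  uncancelled eigenvalue of $\epsilon A$ is $\epsilon^d\xi$, where
  $d\equiv\chi(1)\pmod p$ and $0<d<p$. Comparing traces gives
  \[
    \chi(g)=\xi(1+\epsilon+\dots+\epsilon^{d-1}),\quad\text{whence}\quad
    \M(\chi,g)=\frac{d(p-d)}{p-1}.
  \]
  This is at least $2$ if $3\leq d\leq p-3$. So either $d\in\{1,p-1\}$ and
  $\chi(g)$ is a root of unity, or $p\geq5$ and $\chi(1)\equiv\pm2\pmod p$.
\end{remark}

\end{document}
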